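# Edge-disjoint paths in high-dimensional complete grids and an asymptotic form of Szymanski's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szymanski conjectured in 1989 that every permutation of the vertices of the directed hypercube can be routed along arc-disjoint paths. We prove the conjecture asymptotically: in dimension $d$, all but an $O(d^{-1/12})$ fraction of the requests of any permutation can be routed. The best earlier guarantee known to us is one half. The method also applies to undirected complete grids. For large $d$ we determine the terminal-pairability threshold of $K_t^d$ up to an additive 1, where a factor of about 6 separated the known bounds. We determine it exactly for every odd $t\ge5$, and in every second dimension for even $t$.

## 1 Introduction

### 1.1 Origins and summary of the new results

Let $G$ be a simple graph, called the **base graph**. A **demand graph** is a loopless multigraph $D$ on $V(G)$. It is **realizable** in $G$ if the ends of its edges can be joined by pairwise edge-disjoint paths of $G$, one path for each edge of $D$. In the directed version, $\vec G$ is obtained by replacing each edge of $G$ with two opposite arcs. A **demand digraph** is realizable in $\vec G$ if the tail of each of its arcs can be joined to its head by a directed path, with the paths pairwise arc-disjoint. A loop is served by a path of length zero.

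Our base graphs are the **complete grids** $K_t^d$. The vertex set is $\mathbb Z_t^d$, and two vertices are adjacent when they differ in exactly one coordinate. The hypercube is $Q_d=K_2^d$. The best-known routing problem for these graphs is the following.

**Conjecture 1** (Szymanski [17]). *For every permutation $\pi$ of $V(Q_d)$, the demands $(x,\pi(x))$ are realizable in $\vec Q_d$.*

Szymanski originally asked for shortest paths, which Lubiw [12] showed to be too much. In the form above, the conjecture has been verified for $d\le4$ by Baudon, Fertin and Havel [1]. It leaves no room to spare, since the antipodal permutation needs every arc of the cube.

The general results relax the problem. Every permutation can be routed if each arc may be used twice (see Shen, Hu and Liang [16]), or if the arcs of one direction are doubled (Choi and Somani [3]). Gu and Tamaki [7] proved that every permutation splits into two realizable parts, so half of its demands can be served in the cube itself. We are not aware of a better fraction. Our first theorem removes this factor of two.

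**Theorem 2.** *There is a constant $C$ such that the following hold for every $d$, with $\varepsilon_d=Cd^{-1/12}$.*

*(a) For every permutation $\pi$ of $V(Q_d)$, some $(1-\varepsilon_d)2^d$ or more of the demands $(x,\pi(x))$ are simultaneously realizable in $\vec Q_d$.*

*(b) There is a set $X$ of at least $(1-\varepsilon_d)2^d$ vertices such that every permutation of $X$ is realizable in $\vec Q_d$.*

*(c) If $h+1\le1/\varepsilon_d$, then every demand digraph with all in-degrees and out-degrees at most $h$ is the union of $h+1$ demand digraphs that are realizable in $\vec Q_d$.*

Conjecture 1 is equivalent to (c) with $h$ in place of $h+1$, while [7] gives $2h$. We do not prove the exact conjecture.

The undirected problem goes back to Csaba, Faudree, Gyárfás, Lehel and Schelp [4]. Let $q(G)$ be the largest $q$ such that every demand graph of maximum degree at most $q$ is realizable in $G$. After the work of Kubicka, Kubicki and Lehel [11] in dimension two, complete grids were studied by Győri, Mezei and Mészáros [8]. The following bounds appear in Mezei's thesis.

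**Theorem 3** ([8, 13]). *We have $q(K_t^d)\ge2\lfloor t/12\rfloor-2$. If $t$ is even and $d\ge2$, then $q(K_t^d)\le t-1$.*

In particular, $q(K_t^d)\ge1$ for $t\ge24$. We close the gap in high dimensions.

**Theorem 4.** *For every $t\ge2$ and all sufficiently large $d$,*
$$\lceil t/2\rceil-1\le q(K_t^d)\le\lceil t/2\rceil .$$
*The lower bound is the exact value if $t\ge5$ is odd, and also if $t$ is even and $d\not\equiv t/2\pmod2$.*

Girão and Mészáros [6] showed that $q(K_t)\le13t/27+O(1)$. For large $t$, therefore, high powers of $K_t$ have a larger threshold than $K_t$ itself.

Both of our theorems follow from one statement, in which the degree condition is only required on average over small sets.

**Theorem 5.** *Fix $t\ge2$. For all sufficiently large $d$, the vertices of $K_t^d$ can be partitioned into clusters of a common size $r>d/(2t)$ so that the following hold for every $D$ that has at most $\sqrt d$ ends of demands at each vertex.*

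*(a) Let $D$ be a demand digraph. If every cluster contains at most $(1-cd^{-1/12})\,tr/2$ tails and at most as many heads, where $c$ is a constant depending only on $t$, then $D$ is realizable in $\vec K_t^d$.*

*(b) Let $D$ be a demand graph, let $\varepsilon>0$ and let $d\ge d_0(t,\varepsilon)$. If the degrees in every cluster sum to at most $(1-\varepsilon)\,tr/2$, then $D$ is realizable in $K_t^d$.*

### 1.2 Outline

We move the two ends of each demand towards each other, making them agree on one block of coordinates after another. Their common values are chosen by an edge coloring. This is the classical idea behind the Beneš network [2], and it underlies the proofs in [3, 8]. It is a deterministic counterpart of routing through a random intermediate vertex [18].

The new ingredient lets parallel subgrids pool their capacity. We reserve a small fraction of the subgrids and show that their edges allow many rearrangements of the ends within each cluster. The remaining subgrids can then be filled almost completely.

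Section 2 collects the definitions and tools. Section 3 constructs the reserve, and Section 4 treats a single block. Theorem 5 is proved in Section 5, and Theorems 2 and 4 in Section 6.

## 2 Definitions and preliminaries

We use the following known results.

* **Kőnig's theorem.** A bipartite multigraph of maximum degree at most $k$ is the union of $k$ matchings.
* **Petersen's theorem** [14]. A multigraph of maximum degree at most $2k$ is the edge-disjoint union of $k$ subgraphs of maximum degree at most 2. Loops are allowed and count twice.
* **Haxell's theorem** [9]. If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.
* **The Pippenger–Spencer theorem** [15], in the form given by Kahn [10]. For all $k$ and $p>0$ there is a $\delta>0$ with the following property. Consider a hypergraph, repeated edges allowed, whose edges have at most $k$ elements. If all degrees are at most $\Delta$ and any two vertices lie in at most $\delta\Delta$ common edges, then the edges can be partitioned into at most $(1+p)\Delta$ matchings.
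* **The local lemma.** Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $m$ of the others. If $e\rho(m+1)\le1$, then with positive probability none of them occurs.

We also use the standard Chernoff bounds. Throughout, $t$ is fixed, $d$ is sufficiently large, and $e_a$ is the unit vector in coordinate $a$.

**Clusters.** Split the coordinates into two **halves** $A$ and $B$, of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Let $r=t^k$ be the largest power of $t$ not exceeding $d/2$, so that $r>d/(2t)$. Choose a set $J_A\subseteq A$ of $r$ coordinates and a bijection $a\mapsto g_a$ from $J_A$ to $\mathbb Z_t^k$. As in the construction of Hamming codes, put
$$\sigma_A(x)=\sum_{a\in J_A}x_ag_a\in\mathbb Z_t^k .$$

A vertex $c$ with $\sigma_A(c)=0$ is an **$A$-hub**, and its **$A$-cluster** is $\{c+e_a:a\in J_A\}$. We have $\sigma_A(c+e_a)=g_a$, so every vertex can be written in exactly one way as $c+e_a$ with $c$ an $A$-hub and $a\in J_A$. Hence the $A$-clusters partition the vertex set. This partition is invariant under translations in the coordinates of $B$.

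Define $J_B$, $\sigma_B$, $B$-hubs and $B$-clusters in the same way. The clusters in Theorem 5 are the $B$-clusters.

**Lanes.** Given a positive integer $b\le d^{1/3}$, partition each half into **blocks** of size $b$ or $b+1$. For a block $I$, an **$I$-lane** is a copy of $K_t^{|I|}$ obtained by fixing all coordinates outside $I$. Each edge of the grid belongs to exactly one lane.

Let $I\subseteq A$. The $r$ different $I$-lanes that meet a given $B$-cluster form a **bundle**. The vertices of a bundle split into $t^{|I|}$ $B$-clusters, one for each value of the coordinates in $I$. Each of these clusters meets each lane of the bundle in one vertex. For $I\subseteq B$, bundles are defined with $A$-clusters. Every lane belongs to exactly one bundle.

A **local request** is a pair of distinct vertices in a common $A$-cluster or in a common $B$-cluster.

## 3 The reserved lanes

**Lemma 6.** *For every sufficiently large constant $c_0=c_0(t)$ the following holds. If $c_0d^{-1/12}\le p\le1/4$, then some of the lanes can be declared **reserved** so that*

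*(i) every bundle contains at most $2pr$ reserved lanes, and*

*(ii) every multiset of local requests in which each vertex occurs at most $\Lambda=p^4r/128$ times can be realized by edge-disjoint paths that use only edges of reserved lanes.*

*Proof.* Consider a local request $\{u,v\}$ in an $A$-cluster; the case of a $B$-cluster is symmetric. Write $u=c+e_a$ and $v=c+e_{a'}$, where $c$ is the hub. For each $i\in J_A$ outside the blocks containing $a$ and $a'$, call the path
$$c+e_a,\quad c+e_a+e_i,\quad c+e_i,\quad c+e_{a'}+e_i,\quad c+e_{a'}\tag{1}$$
a **detour** of the request. There are at least $r-2(b+1)\ge r/2$ detours. A detour is **available** if its four edges lie in reserved lanes.

Reserve each lane independently with probability $p$. By Chernoff's bound, a given bundle violates (i) with probability at most $e^{-pr/3}$.

Let $X$ be the number of available detours of $\{u,v\}$. Then $\mathbb EX\ge p^4r/2$. Write $X=\sum_IX_I$, where $X_I$ counts the available detours with $i\in I$. The variable $X_I$ depends only on the following lanes:

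* the $I$-lanes through $u$ and $v$;
* for each admissible $i\in I$, the lanes through $c+e_i$ that belong to the blocks of $a$ and $a'$.

These sets of lanes are disjoint for different $I$. Thus the $X_I$ are independent, and they take values in $[0,b+1]$. Chernoff's bound gives
$$\Pr\left(X<\frac{p^4r}{4}\right)\le\exp\left(-\frac{p^4r}{16(b+1)}\right)\le\exp\left(-\frac{c_0^4d^{1/3}}{64t}\right).\tag{2}$$
The right-hand side also bounds the probability that a bundle violates (i).

Each of these bad events depends on at most $4r$ lanes. Every lane relevant to a request meets the cluster of that request. So a lane is relevant to one bundle and to at most $2t^{b+1}r^2$ requests. Each bad event is therefore mutually independent of all but at most $t^{b+1}d^4$ others. Since $b\le d^{1/3}$, the local lemma applies when $c_0$ is large. Fix an outcome in which (i) holds and every local request has at least $p^4r/4=32\Lambda$ available detours.

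Now take a multiset of requests as in (ii). We claim that an edge $f$ lies in at most $4\Lambda$ detours of these requests, counted with multiplicity.

If $f$ is the first or last edge of (1), then one of its two ends belongs to the request, and its direction determines $i$. This accounts for at most $2\Lambda$ detours.

If $f$ is one of the two middle edges, then its direction determines the half in use and one of $a,a'$, say $a$. One of the two ends of $f$ is $c+e_i$. That end determines both $c$ and $i$, and hence the vertex $c+e_a$ of the request. This accounts for at most $2\Lambda$ further detours, and the claim follows.

Form a graph whose vertices are the available detours, with one class for each request in the multiset. Join two detours if they share an edge. The maximum degree is at most $16\Lambda$, and each class has at least $32\Lambda$ members. Haxell's theorem selects pairwise edge-disjoint detours, one for every request. ∎

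## 4 Crossing a block

Fix reserved lanes as in Lemma 6, and place a **token** at each end of each demand. In the directed case we distinguish **tail tokens** and **head tokens**. In this section $I$ is a fixed block, and "cluster" means a cluster of the half that does not contain $I$.

A token can make two kinds of moves. In a **ride** it follows a path, possibly of length zero, in an unreserved $I$-lane. In a **jump** it moves to a vertex of its present cluster. Jumps will be realized afterwards by Lemma 6.

We say that the **load** is at most $M$ if each cluster holds at most $M$ tokens. In the directed case this means at most $M$ tokens of each kind.

An **$(M,\kappa)$-crossing** of $I$ is a sequence of moves, in which every jump is followed by a ride of the same token, with these properties:

1. At the end, the two tokens of each demand agree in all coordinates of $I$, and the load is at most $M$.
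2. The rides are edge-disjoint. In the directed case, we require instead that they are arc-disjoint after the rides of the head tokens are reversed.
3. Each vertex occurs at most $\kappa$ times as the first or last vertex of a ride.

### 4.1 Directed demands

**Lemma 7.** *Let $\ell=\lfloor(1-2p)r/2\rfloor$ and $M=t\ell$. From every directed position of load at most $M$ there is an $(M,2t)$-crossing of $I$.*

*Proof.* In each bundle of $I$-lanes, designate $\ell$ unreserved lanes as tail lanes and $\ell$ others as head lanes. Let the tail tokens jump to vertices of tail lanes and the head tokens to vertices of head lanes, with at most $t$ tokens at each vertex.

Process the coordinates $i\in I$ one at a time. Form the bipartite multigraph in which each demand joins the position of its tail token to the position of its head token. Its maximum degree is at most $t$, so it has a proper edge coloring with the elements of $\mathbb Z_t$. Both tokens of a demand of color $z$ now change their $i$th coordinate to $z$. A token that already has this value stays in place.

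The tokens at any one vertex have different colors, so each arc of direction $i$ is traversed at most once. Each vertex receives at most one token from each of the $t$ vertices of its line, itself included. Hence the bound of $t$ tokens per vertex is maintained.

The steps of a token together form one ride. Tail tokens and head tokens ride in different lanes, so reversing the rides of the latter causes no conflict. At the end each cluster holds at most $t\ell$ tokens of each kind. A vertex is the first vertex of at most $t$ rides and the last vertex of at most $t$ rides. ∎

### 4.2 Undirected demands

The procedure above uses an edge in both directions, which is no longer permitted. Instead we allow a token to change lanes occasionally within the block.

**Lemma 8.** *Fix $p,\eta>0$ and let $m$ be sufficiently large. There is a positive integer $N=N_m$ and a system of paths in $K_t^m$, consisting of $N$ paths from $x$ to $y$ for each ordered pair $(x,y)$, with the following property. The paths can be cut into segments, and the segments can be colored with at most $(1+p)\,2Nt^{m-1}$ colors, so that*

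* *segments of the same color are edge-disjoint, and*
* *each vertex is an end of at most $\eta m$ segments of any one color.*

*Proof.* Put $w=\lceil2t/\eta\rceil$ and $L=\lfloor\eta m/2\rfloor$. For each pair $(x,y)$ and each ordering of the $m$ coordinates, take the path from $x$ to $y$ that corrects the coordinates in this order. Take $L^2$ copies of it, labeled by the pairs $(j,j')\in\{1,\dots,L\}^2$. Thus $N=m!\,L^2$.

Divide each ordering into $\lceil m/w\rceil$ consecutive windows of at most $w$ coordinates. Cut the paths accordingly, and discard segments of length zero.

We define a hypergraph with one hyperedge for each segment. For a segment from $u$ to $v$ in a copy labeled $(j,j')$, the hyperedge consists of the edges of the segment and two **tags**, $(u,j,+)$ and $(v,j',-)$. Hyperedges have at most $w+2$ elements.

For a fixed ordering, an edge of $K_t^m$ is traversed by the paths of exactly $t^{m-1}$ pairs in each direction. Its degree in the hypergraph is therefore
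$$\Delta=2Nt^{m-1}.$$
For a fixed ordering and window, exactly $t^m$ pairs have their path at a given vertex when the window begins. The same holds when the window ends. So the degree of a tag is at most
$$\frac NL\,\lceil m/w\rceil\,t^m=\frac{t\lceil m/w\rceil}{2L}\,\Delta\le\Delta ,$$
as $m$ is large.

It remains to bound the codegrees. Two edges of the same direction never lie in a common segment. Two edges of different directions do so only for orderings that put those directions in one window. Each ordering contributes equally to the degree of an edge, so their codegree is at most $\Delta(w-1)/(m-1)$. By the symmetry of the labels, a tag has codegree at most $\Delta/L$ with any other element.

All codegrees are thus $o(\Delta)$ as $m\to\infty$, while $w$ is fixed. The Pippenger–Spencer theorem partitions the hyperedges into at most $(1+p)\Delta$ matchings, which we take as the colors. Because of the tags, at most $L$ segments of one color start at any vertex, and at most $L$ end there. ∎

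**Lemma 9.** *Suppose that Lemma 8 applies to $m=|I|$, with parameters $p$ and $\eta$, and put $n=t^m$. Let $M\le(1-3p)\,tr/2$ be a multiple of $2N_mn$. From every undirected position of load at most $M$ there is an $(M,\eta m)$-crossing of $I$.*

*Proof.* Form the multigraph on the set of clusters in which each demand joins the clusters of its two tokens. By Petersen's theorem it splits into $M/2$ subgraphs of maximum degree at most 2. Divide these into $n$ groups of equal size, indexed by the elements of $\mathbb Z_t^I$. The index of the group containing a demand is the **target** of both of its tokens.

Each cluster holds at most $M/n$ tokens with any given target. We will move every token, within its bundle, to the cluster whose $I$-coordinates equal its target. A cluster then receives at most $M/n$ tokens from each of the $n$ clusters of its bundle. This gives property 1.

For each bundle, take $M/(N_mn)$ copies of the system of Lemma 8, with disjoint sets of colors. The total number of colors is at most
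$$\frac{M}{N_mn}\cdot(1+p)\,\frac{2N_mn}{t}\le(1+p)(1-3p)\,r\le(1-2p)\,r .$$
So each color can be assigned its own unreserved lane of the bundle.

The copies provide $M/n$ paths for every ordered pair of elements of $\mathbb Z_t^I$. We can therefore give each token its own path, leading from its present $I$-coordinates to its target. The token rides each segment of this path in the lane assigned to the color of the segment. Before each ride it jumps to that lane, keeping its $I$-coordinates. Properties 2 and 3 follow from Lemma 8, since every vertex lies in only one $I$-lane. ∎

## 5 Proof of Theorem 5

**Parameters for (a).** Take $c_0$ as in Lemma 6, with $c_0^4\ge1280t^2$. Put
$$b=\lfloor d^{1/3}\rfloor,\qquad p=c_0d^{-1/12},\qquad c=3c_0 ,$$
and let $M$ be as in Lemma 7. Then $M\ge(1-3p)\,tr/2$, so the initial load on the $B$-clusters is at most $M$. Blocks will be crossed by Lemma 7.

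**Parameters for (b).** We may assume $\varepsilon<1$. Put
$$p=\varepsilon/4,\qquad\eta=\frac{p^4}{512t},$$
and fix a constant $b$ such that Lemma 8 applies to both $b$ and $b+1$. Let $M$ be the largest multiple of $2N_bN_{b+1}t^{b+1}$ not exceeding $(1-3p)\,tr/2$. For large $d$ we have $M\ge(1-\varepsilon)\,tr/2$, so again the initial load is at most $M$. Blocks will be crossed by Lemma 9.

In both cases, reserve lanes by Lemma 6. The tokens are moved in three phases.

**Phase 1.** Cross the blocks of $A$ one after another, using the $B$-clusters. A jump changes only coordinates of $B$, and a ride changes only coordinates of the current block. Agreement on earlier blocks is therefore preserved. At the end, the two tokens of each demand agree on all of $A$.

**Phase 2.** We now make the load on the $A$-clusters at most $M$. The vertex set is partitioned into the arrays
$$\{c+e_a+e_{a'}:a\in J_A,\ a'\in J_B\},\qquad\text{where }\sigma_A(c)=\sigma_B(c)=0 .$$
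The $r$ rows of an array are $B$-clusters, and its $r$ columns are $A$-clusters.

List the tokens of an array row by row. Let the $j$th token jump, within its row, to column $j\bmod r$. In the directed case, do this separately for the two kinds of tokens. A list has at most $rM$ members, so each column receives at most $M$ of them. Each vertex receives at most $\lceil M/r\rceil\le t$ tokens from a list. No coordinate of $A$ changes.

**Phase 3.** Cross the blocks of $B$ one after another, using the $A$-clusters. At the end, the two tokens of each demand agree on all of $B$.

Consider the hub of the $A$-cluster containing a token. At the start of Phase 3, the two tokens of a demand agree on $A$, so their hubs agree on $A$. Neither a jump within an $A$-cluster nor a ride in a block of $B$ changes the $A$-coordinates of the hub. The two tokens thus finish in the same $A$-cluster, and one last jump brings them together.

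**Realizing the jumps.** Every jump between distinct vertices is a local request. We count how often a given vertex occurs in these requests. It occurs

* at most once for each token that starts there;
* at most once for each of its occurrences as the first or last vertex of a ride;
* at most twice for each token placed there in Phase 2.

In case (a) there are at most $d/b$ blocks, so the total is at most
$$\sqrt d+\frac{2td}{b}+4t\le5td^{2/3}\le\frac{c_0^4d^{2/3}}{256t}\le\Lambda .$$
In case (b) the total is at most
$$\sqrt d+\eta d+4t\le2\eta d=\frac{p^4d}{256t}\le\Lambda .$$
By Lemma 6, all jumps can be replaced by pairwise edge-disjoint paths in reserved lanes. In the directed case, each such path may be traversed in whichever direction is needed.

For each demand, follow the route of one token and then the reversed route of the other. In the directed case, begin with the tail token. This gives a walk between the ends of the demand.

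Rides avoid the reserved lanes, and rides belonging to different blocks use different directions. By property 2, the walks are pairwise edge-disjoint, or arc-disjoint in the directed case. Each walk contains a path with the same ends, and these paths realize $D$. ∎

## 6 Proof of Theorems 2 and 4

*Proof of Theorem 2.* By increasing $C$ we may assume that $d$ is large. Apply Theorem 5(a) with $t=2$, and put
$$M=\lfloor(1-cd^{-1/12})\,r\rfloor .$$
Choose $C$ so that $M\ge(1-\varepsilon_d)r+1$. A demand digraph with at most $M$ tails and at most $M$ heads in each cluster is then realizable, provided each vertex carries at most $\sqrt d$ ends.

For (b), let $X$ contain $M$ vertices of each cluster.

For (a) and (c), form the bipartite multigraph on two copies of the set of clusters in which each demand joins the cluster of its tail to the cluster of its head. In (a) this multigraph is $r$-regular, so it is a union of $r$ perfect matchings. Any $M$ of them form a realizable set of $(M/r)\,2^d$ demands.

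In (c) the multigraph is a union of $hr$ matchings. Divide them into $h+1$ groups, each of size at most
$$\left\lceil\frac{hr}{h+1}\right\rceil\le(1-\varepsilon_d)r+1\le M .$$
Each vertex carries at most $2h\le\sqrt d$ ends, so every group is realizable. ∎

*Proof of Theorem 4.* Since $\lceil t/2\rceil-1\le(1-1/t)\,t/2$, the lower bound follows from Theorem 5(b) with $\varepsilon=1/t$.

For the upper bounds we apply the counting argument of [4] to one coordinate at a time. Put $n=t^{d-1}$. Fix a coordinate $i$ and a graph $F$ on $\mathbb Z_t$. Suppose that there are $m$ demands, and that for each of them the $i$th coordinates of the two ends are adjacent in $F$.

In a realization, every path uses at least one edge of direction $i$. If it uses only one, that edge projects to an edge of $F$, and there are $n\,e(F)$ such edges. Writing $U_i$ for the number of used edges of direction $i$, we obtain
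$$2m-n\,e(F)\le U_i\le n\binom t2 .\tag{3}$$

*Case 1: $t$ is even.* Let $F$ be a perfect matching on $\mathbb Z_t$. Join each vertex by $q$ parallel demands to the vertex obtained by replacing every coordinate with its partner in $F$. Then $m=qnt/2$, and (3) gives $q\le t/2$.

If $q=t/2$, then equality holds in (3) for every $i$, so a realization uses every edge of the grid. The number of used edges at a vertex has the same parity as the number of paths ending there. Hence $(t-1)d\equiv t/2\pmod2$, that is, $d\equiv t/2\pmod2$. This parity obstruction extends Faudree's observation [5] on hypercubes of even dimension.

*Case 2: $t$ is odd.* Let $F$ consist of a triangle and $(t-3)/2$ further disjoint edges, so that $e(F)=(t+3)/2$. Consider the $t$ layers defined by the first coordinate. Place $qn$ demands between the two layers of each isolated edge of $F$, and $\lfloor qn/2\rfloor$ demands between any two layers of the triangle.

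Each layer contains at most $qn$ ends, so they can be distributed with maximum degree at most $q$. Now $2m\ge qnt-3$, and (3) gives
$$q\le\frac t2+\frac3{2t}+\frac3{nt}.$$
For $d\ge2$ this yields $q\le2$ when $t=3$, and $q\le(t-1)/2$ when $t\ge5$. ∎

## 7 Remarks

Theorem 4 shows that $q(K_t^d)\ge1$ for every $t\ge3$ once $d$ is large. Likewise, Theorem 5(a) shows that the analogue of Conjecture 1 holds in $\vec K_t^d$ for every $t\ge3$ and large $d$.

The proof does not give Conjecture 1 itself. A detour of the form (1) crosses direction $i$ twice, whereas a realization of the antipodal permutation must consist of shortest paths. An exact solution would have to recover the capacity spent on the reserved lanes. We have not tried to optimize the exponent $1/12$.

For large $d$, Theorem 4 leaves two values possible only when $t=3$, or when $t$ is even and $d\equiv t/2\pmod2$. The case $t=2$ is the question of [4] on hypercubes of odd dimension, which we do not address here.
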